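# Absence of the first revival after a quantum quench in conformal field theories without extra currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a global quench from a regularised conformal boundary state in a 1+1 dimensional conformal field theory (CFT) on a circle of length $L$. The quasiparticle picture predicts a revival at $t=L/2$, and rational theories generically have one. We prove that this revival is absent in every unitary CFT with $c>1$ whose only conserved currents are built from the stress tensor. As $L\to\infty$, the return amplitude vanishes uniformly between the initial decay and the second recurrence. Neither large $c$ nor a sparse spectrum is assumed. For the thermofield double state we also show that only the correlations of the stress tensor come back at $t=L/2$. The later recurrences remain open.

**Contents**

1. Introduction
2. The return amplitude in a finite system
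3. Boundary correlation functions on a wide strip
4. Light-cone propagation across the strip
5. Absence of the first revival
6. Quench from the thermofield double state
7. Limits of applicability

## 1. Introduction

An isolated system that thermalises locally after a quench remains in a pure state, and in a finite volume it may return close to where it started. In CFT this can be studied with the imaginary time approach of Calabrese and Cardy [1], reviewed in [2]. There the initial state emits pairs of counter-propagating quasiparticles. On a circle the members of each pair meet again at the recurrence times $t=nL/2$.

Cardy [3] expressed the return amplitude of a rational CFT at these times through its modular matrices, and found it to be generically of order one. He left open whether finite partial revivals occur in irrational theories. The review [2] argues that they should be absent in holographic CFTs, by extrapolating a short-time formula.

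Later work supports this expectation. Asplund, Bernamonti, Galli and Hartman [4] showed that the quasiparticle picture fails for the second Rényi entropy of disjoint intervals on the infinite line when $c>1$ and there is no extended symmetry. Revivals have been studied holographically in [5]. Dyer and Gur-Ari [6] conjectured that at large $c$ the recurrence peaks of the spectral form factor are given by light states in a suitable modular frame. Rigorous modular arguments control times short of a recurrence [7], or a limit of large spin [8].

We know of no result that decides the question at finite $c$. The obstacle is that $t=L/2$ is self-dual under the exchange of the open and closed channels, so that neither channel is dominated by its ground state.

The goal of this paper is to settle the question at the first recurrence, for every $c>1$ theory without extra currents. We do not approximate the partition function. Instead we bound it by correlation functions, using the Cauchy–Schwarz inequality and averages over time translations. This is van der Corput's differencing method, iterated in the manner of Gowers [9]. The dynamical input is the light-cone limit used in [4].

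In Sec. 2 we state the main result and reduce it to the vanishing of a thermal average on a strip. Section 3 collects properties of boundary correlators. In Sec. 4 we show that a boundary operator produces no echo after a round trip across the strip, and in Sec. 5 we complete the proof. Section 6 treats the thermofield double, and Sec. 7 explains what is not covered.

## 2. The return amplitude in a finite system

### 2.1. Setting and main result

We use the standard axioms of boundary CFT [10]:

- The bulk theory is unitary, with $c=\bar c>1$, a discrete spectrum, integer spins and a unique vacuum.
- A boundary condition $b$ has a boundary state $|B\rangle$ with $g_b=\langle0|B\rangle>0$. Its boundary operators have a discrete unitary spectrum, and only the identity has dimension zero.
- Annulus correlators of boundary operators are real analytic at distinct points. They are given by convergent sums over states in both channels.

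We call the CFT *pure* if every bulk operator with $h=0$ or $\bar h=0$ is a Virasoro descendant of the identity.

For two boundary conditions, possibly equal, define normalised states and their overlap by

$$|\psi_b\rangle\propto e^{-\tau_0H}|B\rangle,\qquad \mathcal F_{b'b}(t)=|\langle\psi_{b'}|e^{-iHt}|\psi_b\rangle| .\tag{1}$$

The return amplitude is $\mathcal F_{bb}$.

**Main result.** *In a pure CFT, for all $b,b'$ and all fixed $\tau_0,t_0>0$,*

$$\lim_{L\to\infty}\ \sup_{t_0\le t\le L-t_0}\mathcal F_{b'b}(t)=0 .\tag{2}$$

At $t=L/2$ the evolution acts on $|\psi_b\rangle$ as $e^{-2\pi iL_0}$, up to a phase, and this operator commutes with the Virasoro algebra. All stress tensor correlators have therefore returned exactly to their initial values. By (2), the state is nevertheless asymptotically orthogonal to the initial one, and to every other fixed state of the form (1).

We repeatedly use Vitali's theorem: a locally bounded family of analytic functions on a connected domain, which tends to zero on an open set of real points, tends to zero locally uniformly.

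### 2.2. Times away from the recurrences

With $W=2\tau_0+it$ and $q=e^{-4\pi W/L}$, the closed channel gives

$$\langle B'|e^{-WH}|B\rangle=\sum_a\overline{B'_a}B_a\,\mathrm{ch}_{h_a}(q).$$

For $c>1$, each Virasoro character $\mathrm{ch}_h$ is $\prod_{n\ge2}(1-q^n)^{-1}$ times a series with positive coefficients. The Cauchy–Schwarz inequality in $a$ then gives

$$\mathcal F_{b'b}(t)\le\prod_{n\ge2}\frac{1-|q|^n}{|1-q^n|}.$$

Write $q=re^{-i\varphi}$, expand the logarithm of each factor, and keep only the first of its non-negative terms:

$$-\ln\mathcal F_{b'b}\ge\sum_{n\ge2}r^n(1-\cos n\varphi)\ge\frac{r(1+r)(1-\cos\varphi)}{(1-r)\,[(1-r)^2+2r(1-\cos\varphi)]}-2 .$$

Let $d$ be the distance from $t$ to the nearest multiple of $L/2$. For $L\ge\tau_0$ it follows that

$$\mathcal F_{b'b}(t)\le\exp\Big(2-C_0\frac{L}{\tau_0}\,\frac{d^2}{\tau_0^2+d^2}\Big),\tag{3}$$

with an absolute constant $C_0>0$. It is thus enough to prove that $\mathcal F_{b'b}(L/2+y)\to0$ uniformly for $|y|\le ML^{-1/2}$, for each fixed $M$.

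### 2.3. The first recurrence as a thermal average

Consider a strip of width $\ell$, with $b$ on the left edge and $b'$ on the right, at inverse temperature $2\pi$. Define

$$H_\ell=\frac\pi\ell\Big(L_0-\frac c{24}\Big),\qquad Z_\ell=\mathrm{Tr}\,e^{-2\pi H_\ell},\qquad\rho=\frac{e^{-2\pi H_\ell}}{Z_\ell},\qquad U=e^{2i\ell H_\ell}.$$

The unitary $U$ does not depend on $\ell$. It translates time by $2\ell$, the duration of a round trip of a light ray.

In the closed channel put $D=L_0+\bar L_0$ and $J=L_0-\bar L_0$, so that $|J|\le D$. Then

$$z_\ell\equiv e^{-c\ell/12}Z_\ell=\langle B'|e^{-\ell D}|B\rangle\longrightarrow g_bg_{b'}\qquad(\ell\to\infty).\tag{4}$$

For ${\rm Re}\,\ell>0$ define the analytic function

$$\Psi(\ell)=e^{-c\ell/12}\,\mathrm{Tr}\,(Ue^{-2\pi H_\ell}).$$

At $t=L/2+y$ the modular parameter of the annulus is $\tau=-1+i\epsilon$, with $\epsilon=(4\tau_0+2iy)/L$. Hence $-1/\tau=1+i\pi/\ell$, with $\ell=\pi/\epsilon-i\pi$, and the numerator of (1) is $e^{c\ell/12}\Psi(\ell)$.

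The normalisation in (1) is at least the open channel vacuum contribution $e^{c\ell_0/12}$, where $\ell_0=\pi L/4\tau_0\ge{\rm Re}\,\ell$. Therefore

$$\mathcal F_{b'b}(L/2+y)\le|\Psi(\ell)|,\qquad|\ell-\ell_0|=O(\sqrt{\ell_0})\quad\text{for }|y|\le ML^{-1/2}.\tag{5}$$

Define $\ell_1$ by $1/\ell_1={\rm Re}(1/\ell)$. In the region (5) we have $\ell_1={\rm Re}\,\ell+O(1)$, and so

$$|\Psi(\ell)|\le e^{-c\,{\rm Re}\,\ell/12}Z_{\ell_1}=O(1).\tag{6}$$

By Vitali's theorem in the variable $(\ell-\ell_0)/\sqrt{\ell_0}$, we need only consider real $\ell$. The main result thus follows from

$$\lim_{\ell\to\infty}\mathrm{Tr}\,(\rho\,U)=0 .\tag{7}$$

## 3. Boundary correlation functions on a wide strip

### 3.1. The two channels and a uniform bound

For a local operator on either edge, set $\phi(\theta)=e^{\theta H_\ell}\phi\,e^{-\theta H_\ell}$. Here ${\rm Re}\,\theta$ is the position on the thermal circle and ${\rm Im}\,\theta$ is real time. Correlators are $\langle\cdots\rangle_\ell=\mathrm{Tr}(\rho\cdots)$, ordered by decreasing ${\rm Re}\,\theta$.

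In the closed channel, a set $X$ of insertions at real points of the left edge defines a state $|B;X\rangle$. The vector $e^{-sD}|B;X\rangle$ is normalisable for every $s>0$, and $e^{i\theta J}$ shifts all the insertions by $\theta$. In the conjugate bra, an insertion $\phi(\theta)$ becomes its mirror image $\tilde\phi(\bar\theta)$ on the right edge.

As $\ell\to\infty$ the closed channel vacuum dominates. Euclidean correlators on one edge therefore tend to the normalised correlators on the disc.

We shall need the following **uniform bound**. *A correlator whose points have distinct positions on the thermal circle is bounded uniformly in $\ell\ge1$, in all the real times, and in insertions of unitaries commuting with $H_\ell$.* The bound is locally uniform in the positions.

To prove it, choose an even integer $p$ such that all gaps on the circle exceed $2\pi/p$. The trace is then a product of unitaries, powers $\rho^s$, and operators $\rho^{1/2p}\phi\rho^{1/2p}$. We apply Hölder's inequality for Schatten norms [11]. We have $\|\rho^s\|_{1/s}=1$. The quantity $\|\rho^{1/2p}\phi\rho^{1/2p}\|_p^p$ is a euclidean correlator of $p$ equally spaced operators on one edge. It converges as $\ell\to\infty$ and is therefore bounded.

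By Vitali's theorem, the convergence to disc correlators now extends to complex positions.

### 3.2. The limit of infinite width

Let $X=\phi_1(\theta_1)\cdots\phi_n(\theta_n)$ be a product with $\pi/2>{\rm Re}\,\theta_1>\dots>{\rm Re}\,\theta_n>-\pi/2$. We associate with it the Hilbert–Schmidt operator

$$\hat X=\rho^{1/4}X\rho^{1/4}.$$

The inner product $\langle\hat Y,\hat X\rangle=\mathrm{Tr}\,\hat Y^\dagger\hat X$ is the correlator of $X$ with the adjoints of the operators in $Y$, placed at the points $\pi-\bar\theta$. Real time translation, $\alpha_t\hat X=e^{itH_\ell}\hat Xe^{-itH_\ell}$, is unitary for this inner product.

For products on one edge, the inner product tends to that of radial quantisation on the disc. Thus $X$ defines a vector, of norm $\|X\|$, in the Hilbert space $\mathcal K$ of boundary operators. Single operators at $\theta=0$, descendants included, are dense in $\mathcal K$.

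On $\mathcal K$, time translation is a Möbius transformation. Quasiprimary two-point functions decay as $(\cosh\frac t2)^{-2h}$, so by density

$$\langle Y|\alpha_t|X\rangle\to\langle Y|0\rangle\langle0|X\rangle\qquad(|t|\to\infty).\tag{8}$$

Let $\Pi$ be the projector in $\mathcal K$ onto the Virasoro family of the identity. It commutes with $\alpha_t$. Moreover $\Pi\neq1$, because for $b'=b$ the partition function (4) grows as $e^{c\ell/12}$, while the vacuum character is only $O(e^{\ell/12})$.

Density gives a useful **extension principle**. Let $M_\ell$ be unitary maps of the Hilbert–Schmidt space. Suppose that $\langle\hat\chi,M_\ell\hat\phi\rangle\to0$ for all single operators $\phi,\chi$ at $\theta=0$ with $\Pi\phi=0$. Here $\phi$ is on the left edge and $\chi$ is on a specified edge. Then arbitrary products on those edges satisfy

$$\limsup_{\ell\to\infty}|\langle\hat Y,M_\ell\hat X\rangle|\le\|Y\|\,\|\Pi X\| .\tag{9}$$

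Indeed, approximate $Y$, $\Pi X$ and $(1-\Pi)X$ in $\mathcal K$ by single operators. The Hilbert–Schmidt norms of the errors converge to their norms in $\mathcal K$, and $M_\ell$ does not increase them.

### 3.3. The stress tensor component of a distant pair

Let $\Pi\phi_1=\Pi\phi_2=0$, and fix $\pi/2>\vartheta_1>\vartheta_2>-\pi/2$. We claim that

$$X_\sigma=\phi_1(\vartheta_1+i\sigma)\,\phi_2(\vartheta_2)\qquad\text{satisfies}\qquad\lim_{|\sigma|\to\infty}\|\Pi X_\sigma\|=0 .\tag{10}$$

Choose an orthonormal basis of hermitian primaries. Operators from two different families have no identity component in their product, so only a single family needs attention. For $\phi_1=\phi_2$ primary, of weight $h>0$,

$$\|\Pi X_\sigma\|^2=\frac{(1-\eta)^{2h}\,\mathcal V_h(\eta)}{(4\cos\vartheta_1\cos\vartheta_2)^{2h}},\qquad1-\eta=\frac{\cos\vartheta_1\cos\vartheta_2}{\cos^2\frac{\vartheta_1+\vartheta_2}2+\sinh^2\frac\sigma2}.$$

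Here $\mathcal V_h(\eta)=\eta^{-2h}(1+\dots)$ is the Virasoro vacuum block, and $0<\eta<1$.

The behaviour of this block as $\eta\to1$ was derived in [12] from the fusion kernel of Ponsot and Teschner [13]. Write $c=1+6Q^2$ and $h=\mu(Q-\mu)$. For $c>1$ and $h>0$, up to powers of $\ln(1-\eta)$,

$$(1-\eta)^{2h}\mathcal V_h(\eta)\sim(1-\eta)^{h_*},\qquad h_*=\begin{cases}2\mu(Q-2\mu),&0<\mu<Q/4,\\(c-1)/24,&h\ge(c-1)/32.\end{cases}$$

All we use is that $h_*>0$. This proves (10) for primaries.

By Cauchy–Schwarz, the projected four-point function still tends to zero uniformly when its four points are independently displaced by small complex amounts. Hence so do all its derivatives. The Ward identities hold for each block separately. They express the correlator of descendants through finitely many such derivatives, with coefficients polynomial in $\cot\frac12(\theta_i-\theta_j)$. These coefficients remain bounded, and (10) follows in general.

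## 4. Light-cone propagation across the strip

### 4.1. A single crossing

Let $\phi$ be on the left edge, with $\Pi\phi=0$, and let $\chi$ be on the right edge. For $|t|<\ell$ the closed channel sum converges:

$$z_\ell\,\langle\chi(\pi)\phi(it)\rangle_\ell=\sum_ny_nx_n\,e^{-\ell D_n-tJ_n},\qquad x_n=\langle n|B;\phi(0)\rangle,\quad y_n=\langle B';\chi(\pi)|n\rangle .$$

At $t=\ell-2$ the exponential equals $e^{-(2\ell-2)h_n-2\bar h_n}$. For $\ell\ge2$ the terms are dominated by the summable sequence $|x_ny_n|e^{-2D_n}$. Only states with $h_n=0$ therefore survive as $\ell\to\infty$.

In a pure CFT these states belong to the identity family. The Ward identities then reduce $x_n$ to disc one-point functions of operators in the family of $\phi$, all of which vanish. The correlator thus tends to zero, and (9) gives

$$\limsup_{\ell\to\infty}|\langle\hat Y,\alpha_{\ell-2}\hat X\rangle|\le\|Y\|\,\|\Pi X\|\qquad(X\text{ on the left},\ Y\text{ on the right}).\tag{11}$$

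Physically, a light ray that has crossed a long stretch of the thermal state carries only the stress tensor.

### 4.2. The closed channel state for a round trip

For a round trip, both operators $\phi,\chi$ are on the left edge. We first show that for every $s>0$,

$$\sup_{u\ge0}\big\|e^{-(u+s)D}|B;\chi(\pi-iu)\phi(iu)\rangle\big\|<\infty ,\tag{12}$$

where the vector is defined by analytic continuation from euclidean positions.

We use a standard continuation lemma [14]. Let $v(\zeta)$ be a vector-valued function, initially defined at real points, with kernel $K(\bar\zeta',\zeta)=\langle v(\zeta'),v(\zeta)\rangle$. Suppose $K$ continues analytically to a neighbourhood of the points $(\bar\zeta,\zeta)$ along a path. Then $v$ continues analytically along that path. The reason is that $\|\partial^nv\|^2=\bar\partial^n\partial^nK$, so Cauchy's estimates give the Taylor series of $v$ a uniform radius of convergence. In particular, $e^{-sD}|B;X\rangle$ is analytic under small complex displacements of real insertions.

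Take a strip of width $w=2u+2s$ with $b$ on both edges. Apply the lemma to $\hat R_0$, where $R_0=\tilde\phi(\theta')\phi(\theta)$, moving from real positions through $(0,0)$ to $(\theta,\theta')=(iu,-iu)$. In the kernel, each edge carries two antipodal points at a common real time. At the end of the path the kernel is

$$\|\hat R_0\|^2=z_w^{-1}\langle A'|e^{-wD-2uJ}|A\rangle ,$$

where $A$ and $A'$ are boundary states with insertions at the real points $0$ and $\pi$. Since $|J|\le D$ and $2u<w$, this expression converges along the whole path and is analytic under small displacements. The lemma applies, and

$$z_w\|\hat R_0\|^2\le\|e^{-sD}A'\|\,\|e^{-sD}A\| .$$

The same bound holds for the operator $\hat S_0$ that represents the pair $\tilde\chi(\pi+iu)\chi(\pi-iu)$ in the bra.

Now $z_w\langle\hat S_0,\hat R_0\rangle$ is precisely the kernel of the vector in (12), and we have just shown that it is analytic along the required path. A second use of the lemma shows that the vector exists. Its squared norm is at most $z_w\|\hat S_0\|\|\hat R_0\|$, which is bounded independently of $u$. This proves (12).

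### 4.3. Absence of an echo

Let $\phi,\chi$ be left-edge operators of definite dimension, with $\Pi\phi=0$. We show that

$$G_\ell\equiv z_\ell\,\big\langle\chi(\pi)\,\phi\big(i(2\ell-4)\big)\big\rangle_\ell\longrightarrow0 .$$

Put $u=\ell-2$. By time translation invariance and (12),

$$G_\ell=\langle B'|e^{-D}|\Xi_u\rangle,\qquad|\Xi_u\rangle=e^{-(u+1)D}|B;\chi(\pi-iu)\phi(iu)\rangle .\tag{13}$$

We first prove that the average $\bar\Xi=N^{-1}\sum_{j=1}^N\Xi_{u+j}$ is small.

*Overlaps as crossing light rays.* Fix $0<\delta<\pi/2$, and set $m=(u+u')/2$ and $w=2m+2$. Gluing two of the states gives a strip of width $w$ with $b$ on both edges:

$$\begin{aligned}\langle\Xi_{u'}|e^{-2i\delta J}|\Xi_u\rangle&=z_w\big\langle\tilde\chi(\pi+\delta+iu')\,\chi(\pi-\delta-iu)\,\tilde\phi(\delta-iu')\,\phi(-\delta+iu)\big\rangle_w\\&=z_w\,\langle\hat S,\alpha_{u-u'}\hat R\rangle .\end{aligned}\tag{14}$$

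Here $R=\tilde\phi(\delta-im)\phi(-\delta+im)$, and $\hat S$ represents $\tilde\chi(\pi+\delta+im)\chi(\pi-\delta-im)$ in the bra. The identity holds at euclidean positions, and hence by continuation.

Each of $R$ and $S$ sits at the two ends of a light ray crossing the strip. At fixed $u+u'$, changing $u-u'$ only slides one ray past the other. The uniform bound gives $\|\hat S\|\le C$, where $C$ denotes constants that may depend on $\delta$, $\phi$ and $\chi$.

*A single ray decorrelates from its translates.* In the four-point function $\langle\hat R,\alpha_\sigma\hat R\rangle$, the two operators on the right edge lie in the half circle $(0,\pi)$. Those on the left edge lie in $(-\pi,0)$. Rotating the thermal circle by $\pi/2$ regroups them as

$$\langle\hat R,\alpha_\sigma\hat R\rangle=\langle\hat Y_\sigma,\alpha_{w-2}\hat X_\sigma\rangle,\qquad X_\sigma=\phi(\tfrac\pi2-\delta+i\sigma)\,\phi^\dagger(-\tfrac\pi2+\delta).$$

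The product $Y_\sigma$ is on the right edge and is independent of $w$, and $\|Y_\sigma\|\le C$. Equations (11) and (10) give

$$\kappa(\sigma)\equiv\limsup_{w\to\infty}|\langle\hat R,\alpha_\sigma\hat R\rangle|\le C\,\|\Pi X_\sigma\|\longrightarrow0\qquad(|\sigma|\to\infty).\tag{15}$$

*Averaging.* Let $f(\delta)=\langle\bar\Xi|e^{-2i\delta J}|\bar\Xi\rangle$. This is a double sum over $j,j'$, which we split into fewer than $2N$ groups of fixed $j+j'$.

Within a group, $w$, $\hat R$ and $\hat S$ are fixed. The group therefore contributes $N^{-2}z_w\langle\hat S,\sum\alpha_{j-j'}\hat R\rangle$, with at most $N$ distinct shifts. We have

$$\Big\|\sum\alpha_{j-j'}\hat R\Big\|^2\le N\sum_{|k|<2N}|\langle\hat R,\alpha_k\hat R\rangle| .$$

Cauchy–Schwarz and (15) now yield

$$\limsup_{u\to\infty}|f(\delta)|\le C\Big(\frac1N\sum_{|k|<2N}\kappa(k)\Big)^{1/2}\longrightarrow0\qquad(N\to\infty).$$

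By (12) with $s=1/2$, the function $f$ is analytic and bounded for $|{\rm Im}\,\delta|<1/2$, uniformly in $u$ and $N$. Vitali's theorem, applied along diagonal sequences in $(N,u)$, extends the last limit to $\delta=0$:

$$\lim_{N\to\infty}\limsup_{u\to\infty}\|\bar\Xi\|=0 .\tag{16}$$

*Removing the average.* Rescaling the strip to a fixed width changes each operator only by a power of $\ell$. Hence

$$G_\ell=e^{-c\ell/12}\,\mathrm{Tr}\big(e^{-(\pi-4i)H_\ell}\,\chi\,e^{-(\pi+4i)H_\ell}\,U\phi U^\dagger\big)$$

is analytic in $\ell$ near the positive real axis.

On a disc $|\ell-\ell_0|\le\sqrt{\ell_0}$, write the two exponentials in terms of $H_{\ell_1}$, with $\ell_1$ as in (6). Their euclidean lengths add up to $2\pi$, and each tends to $\pi$. What remains are unitaries commuting with $H_{\ell_1}$. The uniform bound and (6) show that $G_\ell=O(1)$ on this disc.

Cauchy's estimate then gives $dG_\ell/d\ell=O(\ell^{-1/2})$. At fixed $N$, the quantity $G_\ell$ therefore differs from $N^{-1}\sum_jG_{\ell+j}$ by $o(1)$. Together with (13) and (16), this proves that $G_\ell\to0$.

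Finally we apply (9) with $M_\ell=\alpha_{2\ell-4}$. A fixed time shift can be absorbed into $X$ without changing $\|\Pi X\|$. For every fixed real $y$ and all products on the left edge, we obtain

$$\limsup_{\ell\to\infty}|\langle\hat Y,\alpha_{2\ell+y}\hat X\rangle|\le\|Y\|\,\|\Pi X\| .\tag{17}$$

Thus no operator orthogonal to the identity family has an echo after one round trip. By contrast, operators in the identity family are exactly periodic, with period $2\ell$.

## 5. Absence of the first revival

We can now prove (7). Choose a hermitian primary $\phi\ne1$ on the left edge, with disc two-point function $P(\theta)=(2\sin\frac\theta2)^{-2h}$. Consider

$$k_\ell(\theta)=\mathrm{Tr}\big(U\rho\,\phi(\theta)\phi(0)\big),\qquad0<{\rm Re}\,\theta<2\pi .$$

These functions are analytic and locally bounded, uniformly in $\ell$. They are unchanged when both operators are shifted by the same real time. We estimate them in two ways.

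First take $0<\theta<\pi$ and $V=\phi(\theta/2)\phi(-\theta/2)$. Then $k_\ell(\theta)=\mathrm{Tr}(U\rho^{1/2}\alpha_\sigma\hat V)$ for every $\sigma$. Averaging over $\sigma=1,\dots,N$ and using $\|U\rho^{1/2}\|_2=1$, we find

$$\big|k_\ell(\theta)-P(\theta)\,\mathrm{Tr}(\rho U)\big|\le\Big\|\frac1N\sum_{\sigma=1}^N\alpha_\sigma\hat V-P(\theta)\rho^{1/2}\Big\|_2 .$$

As $\ell\to\infty$, the right side tends to the corresponding norm in $\mathcal K$. By (8), that norm vanishes as $N\to\infty$. Vitali's theorem extends the conclusion to the whole range of $\theta$:

$$k_\ell(\theta)-P(\theta)\,\mathrm{Tr}(\rho U)\longrightarrow0,\qquad0<\theta<2\pi .\tag{18}$$

Next take $\theta=3\pi/2$, and let $A_\sigma=\rho^{1/8}\phi(i\sigma)\rho^{1/8}$, which is hermitian. By cyclicity of the trace, $k_\ell(3\pi/2)=\mathrm{Tr}(\rho^{1/2}A_\sigma UA_\sigma)$ for every $\sigma$. Hence

$$|k_\ell(3\pi/2)|^2\le\Big\|\frac1N\sum_{\sigma=1}^NA_\sigma UA_\sigma\Big\|_2^2=\frac1{N^2}\sum_{\sigma,\sigma'}\big\langle A_\sigma A_{\sigma'},\,UA_\sigma A_{\sigma'}U^\dagger\big\rangle .$$

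Conjugation by $U$ is $\alpha_{2\ell}$, and $A_\sigma A_{\sigma'}=\hat X_{\sigma\sigma'}$ with

$$X_{\sigma\sigma'}=\phi(\tfrac\pi4+i\sigma)\,\phi(-\tfrac\pi4+i\sigma').$$

The norms $\|X_{\sigma\sigma'}\|$ are uniformly bounded, so (17) gives

$$\limsup_{\ell\to\infty}|k_\ell(3\pi/2)|^2\le\frac C{N^2}\sum_{\sigma,\sigma'=1}^N\|\Pi X_{\sigma\sigma'}\| .$$

By (10), the right side tends to zero as $N\to\infty$. Since $P(3\pi/2)\ne0$, equation (18) implies $\mathrm{Tr}(\rho U)\to0$. This is (7), and the main result (2) is proved.

## 6. Quench from the thermofield double state

The thermofield double of two copies of a CFT has the form (1), with $\beta=4\tau_0$ and the boundary state that glues the copies together [15]. If the original CFT is pure, the doubled one is not, since it has two stress tensors. The proof still applies, as we now check.

Unfolding turns the strip into a circle of length $2\ell$. Boundary operators become bulk operators of the original theory, and $\mathcal K$ becomes its Hilbert space. We take $\Pi$ to project onto its identity family, with both left and right descendants.

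Three properties of $\Pi$ were needed, and all of them persist:

1. We have $\Pi\ne1$, again because $c>1$.
2. In Sec. 3.3 the projected four-point function is now a product of two vacuum blocks, and (10) follows in the same way.
3. In Sec. 4.1, $x_n$ is now a three-point function on the sphere, with one operator from each copy. For the surviving states both operators are chiral, and hence lie in the identity family. So $x_n=0$ when $\Pi\phi=0$.

Equations (7) and (17) therefore hold. Restoring units, let $Z(\beta)$ be the partition function of a pure CFT on a circle of length $L$. Then

$$\lim_{L\to\infty}\frac{Z(\beta+iL)}{Z(\beta)}=0 .\tag{19}$$

Also, for any local $\chi$, any local $\phi$ in a non-identity family inserted at the same spatial point, and any fixed $y$,

$$\lim_{L\to\infty}\frac{\mathrm{Tr}\big(e^{-\beta H/2}\chi\,e^{-\beta H/2}\,e^{i(L+y)H}\phi\,e^{-i(L+y)H}\big)}{Z(\beta)}=0 .\tag{20}$$

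Both copies evolve in this quench, so a time separation $L$ corresponds to $t=L/2$. Equation (19) says that the first recurrence peak of the normalised spectral form factor disappears. This agrees with the large-$c$ conjecture of [6], and it holds for every $c>1$. Equation (20) says that the local correlations between the two copies do not revive, except for those of the stress tensor.

## 7. Limits of applicability

Purity cannot be replaced by irrationality alone. Consider two free bosons on a square torus at the self-dual radius, with an irrational $B$-field. This CFT is irrational. Its Dirichlet boundary state, however, contains only states of zero winding, whose primary weights $(n_1^2+n_2^2)/4$ do not depend on the $B$-field. Hence $\mathcal F(L/2)\to|(1+i)/2|^2=1/2$. In this example the $U(1)$ currents invalidate the argument of Sec. 4.1.

Pure CFTs are widely expected to be generic among interacting theories with $c>1$, and there are concrete candidates [16]. To our knowledge none has been constructed rigorously. Our result applies to any such theory, holographic or not.

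We have not proved the whole expectation of [2], which concerns all times of order $L$. The bound (3) confines any later revival to a window of width $O(\tau_0^{3/2}L^{-1/2})$ around some $t=nL/2$ with $n\ge2$. We cannot exclude revivals inside these windows, because the construction (12) reaches only one round trip. The proof also gives no rate for the decay of $\mathcal F(L/2)$. Both questions remain open.
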